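\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp constants in Nikol'skii inequalities]{Sharp constants in Nikol'skii inequalities for convex bodies in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_n(D)$ be the least constant in the inequality $\|P\|_{L_q(D)}\le N_n(D)\|P\|_{L_p(D)}$ for polynomials of total degree $n$ on a convex body $D$. Ditzian and Prymak found the order of $N_n(D)$ for the $l_\alpha$ balls, $1\le\alpha\le\infty$. We prove the asymptotic formula
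\[
N_n(D)=(L+o(1))\,n^{\sigma(\frac1p-\frac1q)},\quad 0<p<q\le\infty,
\]
with $0<L<\infty$, for all these balls and for every semialgebraic convex body, however singular. It follows from a limit theorem which holds for every convex body. We also show that, in each degree, ellipsoids have the smallest $L_2$--$L_\infty$ constant among convex bodies of given volume. Finally, we prove for large $n$ the conjecture of Ditzian and Prymak that the Christoffel function is smallest on the boundary, and we disprove their conjecture that it is smallest at an extreme point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\P_n$ be the space of real polynomials of total degree $\le n$ on $\R^d$, and let $D\subset\R^d$ be a convex body. For $0<p<q\le\infty$ the sharp constant in the Nikol'skii inequality on $D$ is
\[
N_n(D)=N_n(D;p,q):=\max_{0\ne P\in\P_n}\frac{\|P\|_{L_q(D)}}{\|P\|_{L_p(D)}}.
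\]
We put $\gamma:=\frac1p-\frac1q$. For an orthonormal basis $\{\phi_j\}$ of $\P_n$ in $L_2(D)$, the function $C(\P_n,D,x)=\sum_j\phi_j(x)^2=\max_P P(x)^2/\|P\|^2_{L_2(D)}$ is the reciprocal of the Christoffel function. Its maximum $C(\P_n,D)$ over $D$ equals $N_n(D;2,\infty)^2$.

Ditzian and Prymak~\cite{DiP} computed the order of this maximum for many domains. For the unit ball $B_\alpha^d$ of $l_\alpha$ they proved in~\cite[Theorem~8.1]{DiP} that
\begin{equation}\label{order}
C(\P_n,B^d_\alpha)\approx n^\sigma,\qquad
\sigma=\begin{cases}2+\frac2\alpha(d-1),&1\le\alpha\le2,\\ d+1,&2\le\alpha<\infty,\\ 2d,&\alpha=\infty.\end{cases}
\end{equation}
Later Prymak~\cite{Pr} found the order of the Christoffel function on every planar convex body. Dai and Prymak~\cite{DaP}, following Dubiner~\cite{Du}, constructed localized polynomials on convex bodies of any dimension.

Asymptotic formulas are scarcer. They were obtained on the circle in~\cite{LL} and~\cite{GT}. Ganzburg~\cite{Ga} proved them for the cube and the Euclidean ball when $p\ge1$ and $q=\infty$, and he listed other domains as an open problem. The survey~\cite{Go} records such formulas only for $q=\infty$. Huang~\cite{Hu} found the asymptotics of the Christoffel function on compact subsets of the interior of a symmetric convex body, but $N_n(D)$ is decided at the boundary.

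Our aim is to replace the order estimate~\eqref{order} by the relation
\begin{equation}\label{goal}
\lim_{n\to\infty}n^{-\sigma\gamma}N_n(D;p,q)=L(D,p,q)\in(0,\infty),\qquad 0<p<q\le\infty,
\end{equation}
without any smoothness assumption on $\partial D$. We prove~\eqref{goal} for all the balls in~\eqref{order}, and for all semialgebraic convex bodies, where $\sigma$ turns out to be rational.

Section~\ref{sect-gen} collects estimates valid on every convex body. In Sections~\ref{sect-lower} and~\ref{sect-upper} we show, again for every convex body, that the limit points of the normalized $N_n(D)$ are Nikol'skii constants of spaces of entire functions. Section~\ref{sect-tame} contains the proof of~\eqref{goal} (Theorem~\ref{tame}) and shows that it fails for a generic convex body. In Section~\ref{sect-lp} we identify the limit for $B^d_\alpha$, $1\le\alpha<2$. In Section~\ref{sect-exact} the bounds $c_1n^{d+1}\le C(\P_n,D)\le c_2n^{2d}$ of~\cite{DiP} are given their exact form
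\begin{equation}\label{exact}
\frac{2n+d+1}{d+1}\binom{n+d}{d}\le|D|\,C(\P_n,D)\le\binom{n+d}{d}^2 .
\end{equation}
Section~\ref{sect-max} treats the two conjectures of~\cite{DiP} on where $C(\P_n,D,x)$ is largest. The maximum lies on the boundary once $n\ge n_0(d)$, but it need not be attained at an extreme point.

We write $|E|$ for Lebesgue measure and $\one_E$ for the indicator of $E$. The letter $c$ denotes positive constants independent of $n$, which may change from line to line, and $a\approx b$ means $c^{-1}b\le a\le cb$.

\section{General results}\label{sect-gen}

In this section the constants do not depend on $D$. Let $o$ be the centroid of $D$ and let $D_s:=o+s(D-o)$, $s>0$. Denote by $\A$ the compact set of real affine functions $\ell$ with $\ell\ge0$ on $D$ and $\max_D\ell=1$. We extend them to $\CC^d$ and write $\ell'$ for the linear part of $\ell$. By Minkowski's classical bound for the centroid, $\frac1{d+1}\le\ell(o)\le1$. For $z\in\R^d$,
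\begin{equation}\label{homot}
z\in D_s\iff \ell(z)\ge(1-s)\ell(o)\quad\text{for all }\ell\in\A.
\end{equation}
The function $\psi(w):=|w|-\Re w=2(\Im\sqrt w)^2$ on $\CC$ satisfies
\begin{equation}\label{psi}
0\le\psi(u+w)\le\min\{2|w|,|w|^2/(2u)\},\qquad u\ge0.
\end{equation}
For $z\in\CC^d$ let $H(z)$ be the least $\theta\ge0$ for which some $u\in D$ satisfies
\begin{equation}\label{Hdef}
\psi(\ell(z))\le\theta\,\ell(u)\quad\text{for all }\ell\in\A,
\end{equation}
and put $V:=\arccosh(1+H)\le\sqrt{2H}$. Since $\ell(u)\le1$, and since we may take $u=o$,
\begin{equation}\label{Hmax}
\max_{\ell\in\A}\psi(\ell(z))\le H(z)\le(d+1)\max_{\ell\in\A}\psi(\ell(z)).
\end{equation}

The first lemma says that $V$ is the Siciak--Zaharjuta extremal function of $D$. It recasts the known descriptions of that function by inscribed ellipses~\cite{BLM} and by supporting simplices~\cite{Ma}. Formula~\eqref{lundin} is due to Lundin~\cite{Lu}.

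\begin{lemma}\label{green}
The function $H$ is convex on $\CC^d$ and vanishes exactly on $D$. The function $V$ is plurisubharmonic, $V(z)\le\log(1+|z|)+O(1)$, and
\begin{equation}\label{BW}
|P(z)|\le e^{nV(z)}\|P\|_{L_\infty(D)},\qquad P\in\P_n,\ z\in\CC^d.
\end{equation}
If $D=-D$ and $D^\circ$ is the polar body, then
\begin{equation}\label{lundin}
H(z)=\tfrac12\max_{\xi\in D^\circ}\bigl(\psi(1-\xi\cdot z)+\psi(1+\xi\cdot z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The zero set of $H$ and the growth of $V$ are read off from~\eqref{Hmax}. Let $\theta^*$ be the supremum of $\sum\psi(\ell_j(z))=\sum|\ell_j(z)|-1$ over all finite families of affine functions which are nonnegative on $D$ and sum to $1$. Summing~\eqref{Hdef} gives $\theta^*\le H(z)$.

Conversely, take $\ell_1,\dots,\ell_k\in\A$ and $\lambda_j\ge0$ with $\sum\lambda_j=1$, and let $M=\max_D\sum\lambda_j\ell_j$. The functions $\lambda_j\ell_j/M$ can be completed to such a family, so
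\[
\max_{u\in D}\sum_j\lambda_j\bigl(\theta^*\ell_j(u)-\psi(\ell_j(z))\bigr)\ge0.
\]
By the minimax theorem one $u\in D$ makes all $k$ brackets nonnegative, and by compactness one $u$ serves all of $\A$. Thus $H(z)=\theta^*$, so $H$ is convex and continuous.

By Baran's formula (see~\cite[Section~5.4]{Kl}), $\arccosh(\sum_{j=1}^k|w_j|+|1-\sum_{j=1}^kw_j|)$ is the extremal function of the standard simplex, so it is plurisubharmonic on $\CC^k$. Hence $V$ is a continuous supremum of plurisubharmonic functions, and is plurisubharmonic.

To prove~\eqref{BW}, let $z=x+iy\notin D$, $\theta=H(z)$, $\tau=V(z)$, and take $u$ from~\eqref{Hdef}. Set $a_1=(x-u)/(2+\theta)$, $a_0=u+a_1$ and $a_2=y/\sinh\tau$. Since $|\ell(z)|\le\ell(x)+\theta\ell(u)$, the numbers
\[
\ell(a_0-a_1)=\ell(u),\qquad \ell(a_0+a_1)=\frac{2\ell(x)+\theta\ell(u)}{2+\theta}
\]
are nonnegative, and their product is at least $\ell'(y)^2/(\theta(2+\theta))=\ell'(a_2)^2$. Therefore $\ell(a_0)\ge(\ell'(a_1)^2+\ell'(a_2)^2)^{1/2}$ for all $\ell\in\A$, that is, the ellipse $a_0+a_1\cos t+a_2\sin t$ lies in $D$. On it $P$ is a trigonometric polynomial of degree $\le n$ whose value at $t=i\tau$ is $P(z)$. This gives~\eqref{BW}.

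Finally, let $\theta$ be the right side of~\eqref{lundin}, with $z\notin D$. Then $0<\theta\le\theta^*$. For $w=\xi\cdot z$ we square $|1+w|\le2(1+\theta)-|1-w|$ and obtain $\psi(1-w)\le\theta(1+\Re w/(1+\theta))$. So $u=-\Re z/(1+\theta)$ lies in $D$ and satisfies~\eqref{Hdef}.
\end{proof}

For $x\in D$ and real $n\ge1$ we use the norm
\[
\|z\|_{x,n}:=\max_{\ell\in\A}\frac{|\ell'(z)|}{n^{-1}\sqrt{\ell(x)}+n^{-2}},\qquad z\in\CC^d,
\]
which is a local form of the metric used in~\cite{Du} and~\cite{DaP}. Note that
\begin{equation}\label{diam}
\|y-y'\|_{x,n}\le n^2\quad\text{for }y,y'\in D.
\end{equation}
Let $B_n(x)$ be its unit ball in $\R^d$, and put
\[
v_n(x):=\max_{y_1,\dots,y_d\in B_n(x)}|\det(y_1,\dots,y_d)|\approx|B_n(x)|,\qquad m_n:=\inf_{x\in D}v_n(x)>0.
\]
The order estimates in the rest of this section are only tools, and we claim no novelty for them.

\begin{lemma}\label{local}
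For $x\in D$ the following hold with constants depending only on $d$.
\begin{enumerate}
\item[(i)] If $t=\|z\|_{x,n}$, then $n^2H(x+z)\le c(t+t^2)$. If moreover $z\in i\R^d$, then $n^2H(x+z)\ge\frac14\min\{t,t^2\}$.
\item[(ii)] $|D\cap(x+rB_n(x))|\ge cr^dv_n(x)$ for $0<r\le1$.
\item[(iii)] $|P(x+y)-P(x)|\le c\|y\|_{x,n}\|P\|_{L_\infty(D)}$ for $P\in\P_n$ and $y\in B_n(x)$.
\item[(iv)] If $x=b+\delta(o-b)$ with $b\in\partial D$ and $0\le\delta\le1$, then $v_n(x)\ge c(1+n\sqrt\delta)v_n(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply~\eqref{psi} with $u=\ell(x)$ and $w=\ell'(z)$, using the first bound when $u\le n^{-2}$ and the second otherwise. This gives $n^2\psi(\ell(x+z))\le4(t+t^2)$. If $z\in i\R^d$ and $\ell$ attains the norm of $z$, then
\[
\psi(u+w)\ge\frac{|w|^2}{|w|+2u}\ge\min\Bigl\{\frac{|w|}2,\frac{|w|^2}{4u}\Bigr\}\ge\frac{\min\{t,t^2\}}{4n^2}.
\]
Both claims now follow from~\eqref{Hmax}.

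(ii) The point $x'=x+(o-x)/(2n^2)$ satisfies $\|x'-x\|_{x,n}\le\frac12$. If $\|y\|_{x,n}\le\frac1{4(d+1)}$, then $|\ell'(y)|\le\frac{\ell(x)+2n^{-2}}{4(d+1)}\le\ell(x')$ for all $\ell\in\A$, so $x'+y\in D$. This settles $r=1$, and a homothety with centre $x$ gives the rest.

(iii) By (i) and~\eqref{BW}, the function $\zeta\mapsto P(x+\zeta y/\|y\|_{x,n})$ is bounded by $c\|P\|_{L_\infty(D)}$ in the unit disc. Apply the Schwarz lemma.

(iv) We have $\ell(x)\ge\max\{\ell(b),\delta\}/(d+1)$. Hence both $B_n(b)$ and the vector $e=n^{-1}\sqrt\delta\,(o-b)$ lie in $\sqrt{d+1}\,B_n(x)$. In particular $v_n(x)\ge cv_n(b)$. An $\ell$ vanishing at $b$ shows that $\|e\|_{b,n}\ge n\sqrt\delta/(d+1)$. So in a basis realizing $v_n(b)$ some coordinate of $e$ has modulus at least $cn\sqrt\delta$. Replacing that basis vector by $e$ gives $v_n(x)\ge cn\sqrt\delta\,v_n(b)$.
\end{proof}

The next lemma follows the tensor product construction of~\cite[Section~6]{DiP}.

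\begin{lemma}\label{peak}
For $x\in D$, $0<\eps\le1$ and integers $k,n\ge1$ there is a polynomial $Q$ of degree $\le\eps n$ with $Q(x)=1$ and
\[
|Q(x+y)|\le c(d,k)(1+\eps^2\|y\|_{x,n})^{-k},\qquad x+y\in D.
\]
\end{lemma}

\begin{proof}
If $\eps n<d$, then $Q=1$ works by~\eqref{diam}. Otherwise let $\nu=\lfloor\eps n/d\rfloor$ and $\rho(\ell)=n^{-1}\sqrt{\ell(x)}+n^{-2}$. Choose $\ell_1,\dots,\ell_d\in\A$ maximizing the modulus of the determinant of the forms $\ell_j'/\rho(\ell_j)$. By Cramer's rule, $\|y\|_{x,n}\le\sum_j|\ell_j'(y)|/\rho(\ell_j)$.

By~\cite[Lemma~6.1]{DiP}, for each $s\in[-1,1]$ there is a polynomial $R_s$ of degree $\le\nu$ with $R_s(s)=1$ and
\[
|R_s(t)|\le c(k)\Bigl(1+\frac{|t-s|}{\nu^{-2}+\nu^{-1}\sqrt{1-s^2}}\Bigr)^{-k},\qquad t\in[-1,1].
\]
For $s_j=1-\ell_j(x)$ the denominator is at most $c\eps^{-2}\rho(\ell_j)$. Take $Q=\prod_jR_{s_j}(1-\ell_j)$.
\end{proof}

We call $P\in\P_n$ \emph{extremal} if it attains the maximum defining $N_n(D;p,q)$.

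\begin{lemma}\label{where}
We have $N_n(D)\approx m_n^{-\gamma}$. Suppose $P$ is extremal and $\max_D|P|$ is attained at $x=b+\delta(o-b)$, where $b\in\partial D$ and $0\le\delta\le1$. Then $v_n(b)\le cm_n$ and $\delta\le cn^{-2}$. The constants depend only on $d,p,q$.
\end{lemma}

\begin{proof}
Normalize so that $P(x)=1$. By Lemma~\ref{local}(ii) and (iii), $\|P\|_{L_p(D)}^p\ge cv_n(x)$. Hence
\[
N_n(D)\le\|P\|_{L_p(D)}^{p/q-1}\le cv_n(x)^{-\gamma}\le cm_n^{-\gamma}.
\]
For any $x'\in D$, take $Q$ from Lemma~\ref{peak} at $x'$ with $\eps=1$ and $k>d/p$. Then $\|Q\|^p_{L_p(D)}\le cv_n(x')$, while Lemma~\ref{local}(ii) and (iii) give $\|Q\|_{L_q(D)}\ge cv_n(x')^{1/q}$. So $N_n(D)\ge cm_n^{-\gamma}$. It follows that $v_n(x)\le cm_n\le cv_n(b)$, and Lemma~\ref{local}(iv) gives the last two claims.
\end{proof}

A point $b$ arising in this way will be called a \emph{peak point} of degree $n$.

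\section{Lower estimate of $N_n(D)$}\label{sect-lower}

We now magnify $D$ by affine maps and show that the entire functions on the limit domain can be approximated by polynomials with no loss in the degree.

\begin{definition}
A \emph{blow-up} of $D$ is a sequence of invertible real affine maps $T_n$, indexed by an infinite set of degrees $n$, with the following properties: $T_n0\in D$; the functions $H_n:=n^2H\circ T_n$ converge pointwise on $\CC^d$ to a finite function $h$; and $h(iy)>0$ for all real $y\ne0$. We put
\[
W:=\sqrt{2h},\qquad \Omega:=\{x\in\R^d:W(x)=0\},\qquad\Omega_n:=T_n^{-1}D.
\]
Let $E_p(W)$ be the space of entire functions $F$ on $\CC^d$, real on $\R^d$, for which $Fe^{-W}$ is bounded and $F|_\Omega\in L_p(\Omega)$. Its Nikol'skii constant is
\[
N(W):=\sup_{0\ne F\in E_p(W)}\|F\|_{L_q(\Omega)}/\|F\|_{L_p(\Omega)}.
\]
\end{definition}

Finite convex functions which converge to finite limits on a dense set converge locally uniformly~\cite[Theorem~10.8]{Ro}. So $H_n\to h$ and $W_n:=nV\circ T_n\to W$ locally uniformly. A change of variables gives
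\begin{equation}\label{affine}
N_n(\Omega_n)=|\det T_n|^\gamma N_n(D).
\end{equation}

\begin{lemma}\label{blow}
Every sequence $x_n\in D$ has a subsequence with a blow-up such that $T_n0=x_n$. For any blow-up, with $x_n=T_n0$ and $n$ large,
\begin{equation}\label{adapted}
\|T_nz-x_n\|_{x_n,n}\approx|z|,\qquad |\det T_n|\approx v_n(x_n),\qquad H_n(z)\le c(1+|z|)^2 .
\end{equation}
Moreover, $\Omega$ is a closed convex set with interior points, and $\one_{\Omega_n}\to\one_\Omega$ almost everywhere.
\end{lemma}

\begin{proof}
Given $x_n$, John's theorem provides maps $T_n$ with $T_n0=x_n$ satisfying the first relation in~\eqref{adapted}. By Lemma~\ref{local}(i) the convex functions $H_n$ are then locally uniformly bounded, and $H_n(iy)\ge c\min\{|y|,|y|^2\}$. So a subsequence is a blow-up.

For any blow-up and large $n$, the values $H_n(iy)$, $|y|=1$, lie between two positive constants. Lemma~\ref{local}(i) gives the first relation in~\eqref{adapted} for real $z$, hence for complex $z$. The other two relations follow.

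A real point outside $\Omega$ is outside $\Omega_n$ for large $n$. Let $x\in\Omega$. By~\eqref{Hmax} and~\eqref{homot}, $T_nx\in D_s$ with $s=1+(d+1)H_n(x)n^{-2}$. Thus $T_nx=x'+(s-1)(x'-o)$ with $x'\in D$, and~\eqref{diam} and~\eqref{adapted} show that the distance from $x$ to $\Omega_n$ is at most $cH_n(x)\to0$. Applying this to the vertices of a small simplex, we see that each interior point of $\Omega$ lies in $\Omega_n$ for large $n$. Since $|\partial\Omega|=0$, the indicators converge almost everywhere. Finally, $|\Omega|>0$ by Lemma~\ref{local}(ii).
\end{proof}

The next proof uses the cut-off and $\bar\partial$ correction familiar from Bergman kernel asymptotics. We need H\"ormander's theorem~\cite[Theorem~4.4.2]{Ho}. If $\phi$ is plurisubharmonic on $\CC^d$ and $f$ is a $\bar\partial$-closed $(0,1)$-form with $\int|f|^2e^{-\phi}<\infty$, then $\bar\partial u=f$ has a solution with
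\[
\int_{\CC^d}|u|^2e^{-\phi}(1+|z|^2)^{-2}\le\int_{\CC^d}|f|^2e^{-\phi}.
\]

\begin{theorem}\label{approx}
For every blow-up, every $0<p<\infty$ and every $F\in E_p(W)$, there are $g_n\in\P_n$ with $g_n\one_{\Omega_n}\to F\one_\Omega$ in $L_p(\R^d)$.
\end{theorem}

\begin{proof}
Since $h$ is convex and $h(0)=0$, we have $W(\lambda z)\le\sqrt\lambda\,W(z)$ and $\lambda\Omega\subset\Omega$ for $0<\lambda<1$. As $\lambda\to1$, the functions $F(\lambda\,\cdot)$ tend to $F$ pointwise, and $\int_\Omega|F(\lambda\,\cdot)|^p\le\lambda^{-d}\int_\Omega|F|^p$. Hence they tend to $F$ in $L_p(\Omega)$. So we may assume that $|F|\le ce^{\tau W}$ with $0<\tau<1$.

Choose $R_n\to\infty$ so slowly that $|W_n-W|\le1$ for $|z|\le2R_n$ and large $n$. Let $\chi_n$ be a smooth cut-off which equals $1$ for $|z|\le R_n$, vanishes for $|z|\ge2R_n$, and has $|\bar\partial\chi_n|\le c/R_n$. With $\phi_n=2\tau W_n+d\log(1+|z|^2)$ we have $\int|F\bar\partial\chi_n|^2e^{-\phi_n}\le cR_n^{-2}$. Let $u_n$ be H\"ormander's solution of $\bar\partial u_n=F\bar\partial\chi_n$. It is holomorphic for $|z|<R_n$ and tends to $0$ locally in $L_2$. So $G_n:=\chi_nF-u_n$ is entire, $G_n\to F$ locally uniformly, and
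\begin{equation}\label{L2}
\int_{\CC^d}|G_n|^2e^{-2\tau W_n}(1+|z|^2)^{-d-2}\le c.
\end{equation}
For fixed $n$, $W_n(z)\le n\log(1+|z|)+O(1)$. The mean value inequality on the ball with centre $z$ and radius $|z|$ now shows that $G_n$ is a polynomial of degree $\le\tau n+2$.

Next let $x\in\Omega_n$, $r=(1+|x|)^{-1}$ and $w\in\CC^d$, $|w|\le r$. By convexity and~\eqref{adapted},
\[
H_n(x+w)\le r^2H_n(x+r^{-2}w)\le c.
\]
So $W_n\le c$ on the ball with centre $x$ and radius $r$. The mean value inequality on that ball and~\eqref{L2} give
\begin{equation}\label{growth}
|G_n(x)|\le c(1+|x|)^{2d+2},\qquad x\in\Omega_n.
\end{equation}

It remains to remove this growth. Fix $k>2d+2+d/p$ and let $0<\eps<1-\tau$. Lemma~\ref{peak}, \eqref{adapted} and~\eqref{BW} provide polynomials $Q_n$ of degree $\le\eps n$ with
\[
Q_n(0)=1,\qquad |Q_n(x)|\le c(1+\eps^2|x|)^{-k}\ \text{ on }\Omega_n,\qquad |Q_n|\le ce^{\eps W_n}\ \text{ on }\CC^d,
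\]
where $c$ does not depend on $\eps$. Any given subsequence contains a further one along which $Q_n$ tends locally uniformly to an entire function $Q^\eps$. For large $n$ the real polynomial $Q_n\Re G_n$ lies in $\P_n$. By~\eqref{growth} and dominated convergence, $\one_{\Omega_n}Q_n\Re G_n\to \one_\Omega Q^\eps F$ in $L_p$.

Now $Q^\eps(0)=1$ and $|Q^\eps|\le ce^{\eps W}$. By the theorems of Montel and Liouville, $Q^\eps\to1$ as $\eps\to0$, boundedly on $\Omega$. So $Q^\eps F\to F$ in $L_p(\Omega)$. Thus the $L_p$ distance from $F\one_\Omega$ to $\P_n\one_{\Omega_n}$ has lower limit $0$ along every subsequence, and therefore tends to $0$.
\end{proof}

\begin{corollary}\label{lower}
For every blow-up, $\liminf|\det T_n|^\gamma N_n(D)\ge N(W)$.
\end{corollary}

\begin{proof}
In Theorem~\ref{approx}, $\|g_n\|_{L_p(\Omega_n)}\to\|F\|_{L_p(\Omega)}$. Passing to subsequences that converge almost everywhere, we get $\liminf\|g_n\|_{L_q(\Omega_n)}\ge\|F\|_{L_q(\Omega)}$. Now use~\eqref{affine}.
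\end{proof}

\section{Upper estimate of $N_n(D)$}\label{sect-upper}

The estimate of Corollary~\ref{lower} becomes an equality when we blow up at peak points. For $q<\infty$ one must exclude the splitting of extremal polynomials into distant pieces. We do this by the method of Brezis and Lieb~\cite{BL}. Their lemma states that if $0<r<\infty$ and a bounded sequence $f_n$ in $L_r$ tends to $f$ almost everywhere, then $\|f_n\|_r^r=\|f\|_r^r+\|f_n-f\|_r^r+o(1)$.

\begin{theorem}\label{general}
Let $D$ be any convex body, let $0<p<q\le\infty$, and let $b_n$ be a peak point of degree $n$. Suppose that a blow-up has $T_n^{-1}b_n$ bounded and $|\det T_n|\le cm_n$. Then
\[
\lim|\det T_n|^\gamma N_n(D)=N(W)\in(0,\infty),
\]
and the supremum defining $N(W)$ is attained. Every infinite set of degrees has a subset which carries such a blow-up.
\end{theorem}

\begin{proof}
The last claim follows from Lemmas~\ref{blow} and~\ref{where} with $T_n0=b_n$.

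By~\eqref{adapted}, $|\det T_n|\approx m_n$. So Lemma~\ref{where} and~\eqref{affine} give
\begin{equation}\label{unit}
N_n(\Omega_n;p,q)\approx N_n(\Omega_n;p,\infty)\approx1.
\end{equation}
Pass to a subsequence along which $N_n(\Omega_n;p,q)$ tends to its upper limit $S$. By Corollary~\ref{lower} it suffices to find $0\ne F\in E_p(W)$ with $\|F\|_{L_q(\Omega)}\ge S\|F\|_{L_p(\Omega)}$.

Let $P_n$ be the extremal polynomial belonging to $b_n$, and let $f_n=P_n\circ T_n$, normalized by $\|f_n\|_{L_p(\Omega_n)}=1$. The maximum of $|f_n|$ on $\Omega_n$ is attained at $y_n=T_n^{-1}(b_n+\delta_n(o-b_n))$, where $\delta_n\le cn^{-2}$. By~\eqref{diam} and~\eqref{adapted} the points $y_n$ are bounded. From~\eqref{unit} and $\|f_n\|_{L_q(\Omega_n)}\le|f_n(y_n)|^{1-p/q}$ we get $|f_n(y_n)|\approx1$. So $|f_n|\le ce^{W_n}$ by~\eqref{BW}.

Along a further subsequence $y_n\to y\in\Omega$ and $f_n\to F$ locally uniformly, with $|F|\le ce^W$ and $F(y)\ne0$. By Fatou's lemma, $a:=\|F\|^p_{L_p(\Omega)}\in(0,1]$. If $q=\infty$, then $|F(y)|=S$ and we are done.

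Let $q<\infty$, and take $g_n$ from Theorem~\ref{approx}. By~\eqref{unit} the functions $g_n\one_{\Omega_n}$ are uniformly bounded, so they tend to $F\one_\Omega$ in $L_q$ as well as in $L_p$. The Brezis--Lieb lemma then gives
\[
\|f_n-g_n\|^p_{L_p(\Omega_n)}\to1-a,\qquad \|f_n-g_n\|^q_{L_q(\Omega_n)}\to S^q-\|F\|^q_{L_q(\Omega)}.
\]
Since $f_n-g_n\in\P_n$, we conclude that
\[
S^q-\|F\|^q_{L_q(\Omega)}\le S^q(1-a)^{q/p}\le S^q(1-a).
\]
Hence $\|F\|^q_{L_q(\Omega)}\ge S^qa\ge S^qa^{q/p}$, as required.
\end{proof}

\section{Existence of the limit}\label{sect-tame}

Different subsequences in Theorem~\ref{general} may give different limits. We show that this cannot happen for a body which has a finite description.

Call $D$ \emph{tame} if it is definable in a polynomially bounded o-minimal expansion of the real field. This covers semialgebraic bodies, that is, finite unions of sets given by finitely many polynomial inequalities. It also covers subanalytic bodies, and bodies whose description involves real powers, such as $B^d_\alpha$. We use only the following facts (see~\cite{DM} and~\cite{Mi}).
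\begin{enumerate}
\item[(T1)] A set described by a first order formula in terms of definable sets, arithmetic and real constants is definable.
\item[(T2)] A definable subset of $\R$ is a finite union of points and intervals.
\item[(T3)] A positive definable function on $[1,\infty)$ is asymptotic to $ct^r$ as $t\to\infty$, for some $c>0$ and $r\in\R$. In the semialgebraic and subanalytic cases $r$ is rational.
\end{enumerate}

\begin{theorem}\label{tame}
For every tame convex body $D\subset\R^d$ there is $\sigma\in[d+1,2d]$ such that the limit~\eqref{goal} exists and is positive and finite for all $0<p<q\le\infty$. The exponent is determined by $m_n\approx n^{-\sigma}$, and it is rational if $D$ is semialgebraic or subanalytic.
\end{theorem}

\begin{proof}
By (T1), the function $H$ on $\CC^d=\R^{2d}$ and the function $t\mapsto m_t$ on $[1,\infty)$ are definable. By (T3), $n^\sigma m_n$ has a positive finite limit for some $\sigma$, which is rational in the two cases named. Lemma~\ref{where} and~\cite[Theorems~4.2 and~4.6]{DiP} give $d+1\le\sigma\le2d$. It remains to show that $m_n^\gamma N_n(D)$ converges.

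Let $\Lambda\in(0,\infty)$ be the upper limit of this sequence. By Theorem~\ref{general} there is a blow-up along a subsequence for which
\[
|\det T_n|/m_n\to\mu\in(0,\infty)\qquad\text{and}\qquad N(W)=\mu^\gamma\Lambda.
\]
Let $z_1,z_2,\dots$ be dense in $\CC^d$. Let $X_k$ be the set of real $t\ge1$ for which some invertible affine map $T$ satisfies
\[
T0\in D,\qquad\Bigl|\frac{|\det T|}{m_t}-\mu\Bigr|<\frac1k,\qquad|t^2H(Tz_j)-h(z_j)|<\frac1k\quad(j\le k).
\]
Only finitely many values of $h$ occur here, so $X_k$ is definable. It is unbounded, since it contains all large degrees of our subsequence. By (T2) it contains a half-line $[t_k,\infty)$, and we may assume that $t_k$ increases to infinity.

For $t_k\le n<t_{k+1}$ let $T_n'$ be a map which shows that $n\in X_k$. Then $n^2H\circ T_n'\to h$ on a dense set, hence everywhere by convexity. So $(T_n')$ is a blow-up along \emph{all} large degrees, with the same $W$ and $\mu$. Corollary~\ref{lower} gives $\liminf m_n^\gamma N_n(D)\ge\mu^{-\gamma}N(W)=\Lambda$.
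\end{proof}

\begin{remark}
For $d\ge2$ some hypothesis on $D$ is necessary. For fixed $n$, the quantity $e_n(D)=\log C(\P_n,D)/\log n$ is continuous in the Hausdorff metric. It tends to $d+1$ for smooth bodies and to $2d$ for polytopes~\cite[Section~7]{DiP}, and both classes are dense. So for each $k$ the sets $\{\inf_{n>k}e_n<d+1+\frac1k\}$ and $\{\sup_{n>k}e_n>2d-\frac1k\}$ are open and dense. By Baire's theorem a generic convex body has $\liminf e_n=d+1$ and $\limsup e_n=2d$. Such a body has no exponent $\sigma$ at all, although Theorem~\ref{general} still applies to it.
\end{remark}

\section{The limit for $l_\alpha$ balls}\label{sect-lp}

Theorem~\ref{tame} covers all the balls in~\eqref{order}. We now identify the limit for $1\le\alpha<2$, which includes the main case of~\cite[Theorem~8.1]{DiP}. Write points of $\CC^d$ as $(t,y)$ with $y\in\CC^{d-1}$, and let $\beta=\alpha/(\alpha-1)\in(2,\infty]$. Let $\Gamma$ be the set of pairs $(\eta,\kappa)\in\R^{d-1}\times[0,\infty)$ with $\|\eta\|_\beta^\beta\le\beta\kappa$, or with $\|\eta\|_\infty\le1$ if $\alpha=1$. Put
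\[
W_\alpha(t,y):=\sqrt2\sup_{(\eta,\kappa)\in\Gamma}\bigl|\Im\sqrt{t-\eta\cdot y+\kappa}\,\bigr|.
\]
By Young's inequality, the real zero set of $W_\alpha$ is $\{(t,y):\alpha t\ge\|y\|_\alpha^\alpha\}$.

\begin{theorem}\label{balls}
Let $d\ge2$, $1\le\alpha\le\infty$ and $0<p<q\le\infty$, and let $\sigma$ be as in~\eqref{order}. Then $n^{-\sigma\gamma}N_n(B^d_\alpha;p,q)$ has a positive finite limit. For $1\le\alpha<2$ this limit equals $N(W_\alpha)$.
\end{theorem}

The following lemma locates the peak points.

\begin{lemma}\label{lpvol}
Let $D=B^d_\alpha$, $1\le\alpha<2$, and let $b\in\partial D$ satisfy $b_1\ge b_j\ge0$ for all $j$. Then
\[
v_n(b)\ge cn^{-2}\prod_{j=2}^ds_j,\qquad s_j:=n^{-2/\alpha}+n^{-1}b_j^{1-\alpha/2}.
\]
\end{lemma}

\begin{proof}
For $a\ge0$ and real $s\ne0$ we have, with $0^0=1$,
\[
|a+s|^\alpha\le a^\alpha+\alpha a^{\alpha-1}s+cs^2(a+|s|)^{\alpha-2}.
\]
This is Taylor's formula if $|s|\le a/2$, and otherwise all the terms are $O(|s|^\alpha)$ while $s^2(a+|s|)^{\alpha-2}\approx|s|^\alpha$. The last term increases with $|s|$ and decreases with $a$.

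Let $y_j=s_j(e_j-(b_j/b_1)^{\alpha-1}e_1)$, where $e_j$ are the coordinate vectors, and let $\lambda\ge1$. Apply the inequality to the first and the $j$th coordinates of $b\pm\lambda y_j$. The linear terms cancel, so
\[
\|b\pm\lambda y_j\|_\alpha^\alpha\le1+c\lambda^2s_j^2(b_j+s_j)^{\alpha-2}\le1+c\lambda^2n^{-2}.
\]
By~\eqref{homot}, $\lambda|\ell'(y_j)|\le\ell(b)+c\lambda^2n^{-2}$ for every $\ell\in\A$. The choice $\lambda=1+n\sqrt{\ell(b)}$ gives $\|y_j\|_{b,n}\le c$. Also $\|n^{-2}e_1\|_{b,n}\le1$ by~\eqref{diam}. The determinant of these $d$ vectors is $n^{-2}\prod s_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balls}]
The first claim follows from Theorem~\ref{tame} and~\eqref{order}. Let $1\le\alpha<2$ and $T_n(t,y)=(1-n^{-2}t,n^{-2/\alpha}y)$, so that $|\det T_n|=n^{-\sigma}$.

Fix $z=(t,y)$ and compute $H_n(z)$ from~\eqref{lundin}, where we may assume $\xi_1\ge0$. By~\eqref{psi}, $n^2\psi(1+\xi\cdot T_nz)=O(n^{2-4/\alpha})\to0$ uniformly in $\xi$. Writing $\xi=(1-n^{-2}\kappa,n^{2/\alpha-2}\eta)$, we have
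\begin{equation}\label{lpterm}
n^2\psi(1-\xi\cdot T_nz)=\psi\bigl((1-n^{-2}\kappa)t-\eta\cdot y+\kappa\bigr).
\end{equation}
Here $0\le\kappa\le n^2$, and the condition $\|\xi\|_\beta\le1$ reads
\[
\|\eta\|_\beta^\beta\le n^2\bigl(1-(1-n^{-2}\kappa)^\beta\bigr),\qquad\text{or }\|\eta\|_\infty\le1\text{ if }\alpha=1.
\]
So all admissible pairs lie in $\Gamma$, and every interior point of $\Gamma$ is admissible for large $n$. Since $\beta>2$, we have $|\eta|^2=o(\kappa)$ on $\Gamma$ as $\kappa\to\infty$. By~\eqref{psi}, the quantity~\eqref{lpterm} therefore tends to $0$ as $\kappa\to\infty$, uniformly in $n$. For bounded $\kappa$ it converges uniformly as $n\to\infty$. Hence
\[
2H_n(z)\to\sup_{(\eta,\kappa)\in\Gamma}\psi(t-\eta\cdot y+\kappa)=W_\alpha(z)^2 .
\]
The limit is positive at non-real points, so $(T_n)$ is a blow-up with $W=W_\alpha$.

By~\eqref{order} and Lemma~\ref{where}, $m_n\approx n^{-\sigma}$. By symmetry we can choose a peak point $b$ of degree $n$ with $b_1\ge b_j\ge0$. Lemmas~\ref{where} and~\ref{lpvol} force $s_j\le cn^{-2/\alpha}$, that is, $b_j\le cn^{-2/\alpha}$ for $j\ge2$. Then $1-b_1\le1-b_1^\alpha\le cn^{-2}$. So $T_n^{-1}b$ is bounded, and Theorem~\ref{general} applies.
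\end{proof}

\begin{remark}
The limit $N(W_\alpha)$ is the value of an extremal problem which does not involve $n$. We have no closed formula for it when $1<\alpha<2$, even for $(p,q)=(2,\infty)$.
\end{remark}

\section{Exact bounds for $C(\P_n,D)$}\label{sect-exact}

For $(p,q)=(2,\infty)$ the smallest and the largest constant over convex bodies of given volume can be found in each degree. The upper bound comes from the classical device of integrating along rays, and the new point is the lower bound. By a cone we mean the convex hull of a point and a $(d-1)$-dimensional convex set.

\begin{theorem}\label{iso}
The inequalities~\eqref{exact} hold for every convex body $D\subset\R^d$ and every $n\ge1$. The left one is an equality for ellipsoids. The right one is an equality exactly for cones.
\end{theorem}

\begin{proof}
Let $o=0$, and let $\nu$ be the outer unit normal of $\partial D$. Choose an orthonormal basis in which each $\phi_j$ is orthogonal to all polynomials of lower degree. If $\deg\phi_j=k$, then $x\cdot\nabla\phi_j-k\phi_j$ has degree less than $k$. So the divergence theorem gives $\int_{\partial D}\phi_j^2\,x\cdot\nu\,dS=d+2k$. Summing over $j$, we get
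\[
\int_{\partial D}C(\P_n,D,x)\,x\cdot\nu\,dS=\sum_{k=0}^n(d+2k)\binom{k+d-1}{d-1}=d\,\frac{2n+d+1}{d+1}\binom{n+d}d.
\]
The measure $x\cdot\nu\,dS$ is positive and has mass $d|D|$, so the lower bound follows. For a ball, $C(\P_n,D,x)$ attains its maximum at every boundary point~\cite[Theorem~4.1]{DiP}. Equality then holds for balls and, by affine invariance, for ellipsoids.

The orthonormal Jacobi polynomial of degree $k$ for the weight $d\,t^{d-1}$ on $[0,1]$ has at $0$ the squared value $\frac{2k+d}d\binom{k+d-1}k^2=\binom{k+d}d^2-\binom{k+d-1}d^2$. Hence
\[
d\int_0^1r(t)^2t^{d-1}dt\ge\binom{n+d}d^{-2}\qquad\text{if }\deg r\le n,\ r(0)=1.
\]
Equality holds for a single polynomial $r_*$. It is the orthogonal polynomial of degree $n$ for the weight $t^d$, so its zeros lie in $(0,1)$ and $r_*'(0)\ne0$.

Let $x\in D$, $P\in\P_n$ and $P(x)=1$. Let $R(\omega)$ be the length of the part of $D$ on the ray from $x$ in the direction $\omega$. Then
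\[
\int_DP^2=\int_{S^{d-1}}R(\omega)^d\int_0^1P(x+tR(\omega)\omega)^2t^{d-1}dt\,d\omega\ge|D|\binom{n+d}d^{-2},
\]
which is the upper bound. Equality forces $R(\omega)\,\omega\cdot\nabla P(x)=r_*'(0)$ for almost all $\omega$ with $R(\omega)>0$. The corresponding end points lie in one hyperplane, so $D$ is a cone with apex $x$. Conversely, on a cone equality holds for $P=r_*\circ\ell$, where $\ell$ is affine, vanishes at the apex and equals $1$ on the base.
\end{proof}

We do not know whether ellipsoids are the only minimizers when $n\ge2$.

\section{Location of the maximum and a counterexample}\label{sect-max}

Ditzian and Prymak conjectured that on a convex body $C(\P_n,D,x)$ attains its maximum on the boundary~\cite[Remark~3.7]{DiP}, and even at an extreme point~\cite[Conjecture~3.8]{DiP}. They proved the first statement up to the factor $2^d$. For the ball and the cube it is known for all $p\ge1$, see~\cite{Ga}. We prove it for all $p>0$ and all convex bodies, from a degree onward which does not depend on the body.

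\begin{theorem}\label{boundary}
For $0<p<\infty$ there is $n_0=n_0(d,p)$ with the following property. If $D\subset\R^d$ is a convex body, $n\ge n_0$ and $P$ is extremal for $N_n(D;p,\infty)$, then $\max_D|P|$ is attained only on $\partial D$. In particular, for $n\ge n_0(d,2)$ the maximum of $C(\P_n,D,x)$ over $D$ is attained only on $\partial D$.
\end{theorem}

\begin{proof}
All constants here depend only on $d$ and $p$. Suppose $\max_D|P|=P(x)=1$, where $x=b+\delta(o-b)$, $b\in\partial D$ and $\delta>0$. By Lemma~\ref{where}, $\delta\le cn^{-2}$, so we may assume $\delta<1$. Then $x\in\partial D_{1-\delta}$.

We have $N_n(D_{1-\delta})=(1-\delta)^{-d/p}N_n(D)$, and $P$ is extremal on $D$. So the Nikol'skii inequality on $D_{1-\delta}$ gives $\int_{D_{1-\delta}}|P|^p\ge(1-\delta)^d\int_D|P|^p$. Hence, by Lemma~\ref{where},
\begin{equation}\label{shell}
\int_{D\setminus D_{1-\delta}}|P|^p\le d\,\delta\,N_n(D)^{-p}\le c\,\delta\,v_n(x).
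\end{equation}

We now bound the same integral from below. By Lemma~\ref{local}(iii), $P\ge\frac12$ on $B=x+rB_n(x)$ for some $r=r(d)\in(0,1]$. By the Brunn--Minkowski theorem, $f(s)=|B\cap D_s|^{1/d}$ is concave for $s\ge1-\delta$. Since the centre of $B$ lies on $\partial D_{1-\delta}$, we have $f(1-\delta)^d\le|B|/2$. On $B$ every $\ell\in\A$ is at least $\ell(x)-n^{-1}\sqrt{\ell(x)}-n^{-2}\ge-2n^{-2}$. So by~\eqref{homot}, $f(s_1)^d=|B|$ for $s_1=1+2(d+1)n^{-2}$. Concavity gives
\[
f(1)-f(1-\delta)\ge\frac{\delta}{s_1-1+\delta}\bigl(f(s_1)-f(1-\delta)\bigr)\ge cn^2\delta\,v_n(x)^{1/d}.
\]
Also $f(1)^d\ge cv_n(x)$ by Lemma~\ref{local}(ii). Therefore
\[
|B\cap(D\setminus D_{1-\delta})|\ge f(1)^{d-1}\bigl(f(1)-f(1-\delta)\bigr)\ge cn^2\delta\,v_n(x).
\]
Together with~\eqref{shell} this yields $n^2\le c$.

For the last claim, let $x$ maximize $C(\P_n,D,\cdot)$. Then $\sum_j\phi_j(x)\phi_j$ is extremal for $p=2$ and has its largest modulus at $x$.
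\end{proof}

\begin{remark}
For $p=2$ the conclusion also holds for $n=1,2$. The function $C(\P_1,D,\cdot)$ is strictly convex. If $C(\P_2,D,\cdot)$ had its maximum at an interior point $x$, then $\sum_j\phi_j(x)\phi_j$ would have zero gradient at $x$. On each ray $x+t\omega$ it would thus be linear in $t^2$. Integration along rays would give $|D|C(\P_2,D)\le(1+d/2)^2$, contrary to~\eqref{exact}. The degrees $3\le n<n_0$ remain open.
\end{remark}

The stronger conjecture is false. To see this we attach to a cylinder a long wedge which ends in a segment. In high dimension the wedge has almost no effect on the $L_2$ norms of quadratics.

\begin{theorem}\label{counter}
Let $z_m=\sqrt{3m/20}$, and let $D\subset\R^m\times\R$ be the convex hull of the cylinder $Z=B^m_2\times[-1,1]$ and the two points $(\pm\frac15e_1,z_m)$. For all large $m$, the maximum of $C(\P_2,D,x)$ over $D$ is not attained at any extreme point of $D$.
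\end{theorem}

\begin{proof}
We first compute $K(y,z):=|Z|\,C(\P_2,Z,(y,z))$. On $B_2^m$ the space $\P_2$ is the orthogonal sum of the constants, the linear forms, the harmonic quadratic forms, and the multiples of $|y|^2-\frac m{m+2}$. The mean squares of $y_j$ and of $|y|^2-\frac m{m+2}$ are $\frac1{m+2}$ and $\frac{4m}{(m+4)(m+2)^2}$. The harmonic quadratic forms make up a space of dimension $\frac{(m+2)(m-1)}2$, and their mean square over the ball is $\frac m{m+4}$ times that over the sphere. Multiplying by Legendre polynomials in $z$, we find
\begin{align*}
K(y,z)={}&1+3z^2+\tfrac54(3z^2-1)^2+(m+2)|y|^2(1+3z^2)\\
&+\frac{(m+4)(m+2)(m-1)}{2m}|y|^4+\frac{m+4}{4m}\bigl((m+2)|y|^2-m\bigr)^2 .
\end{align*}
In particular $K\le cm^2$ on $D$; the constants in this proof are absolute. As $m\to\infty$ with $|y|$ fixed,
\[
m^{-2}K(y,z_m)\to\frac{81}{320}+\frac9{20}|y|^2+\frac12|y|^4+\frac14(1-|y|^2)^2=\frac{161}{320}-\frac{|y|^2}{20}+\frac34|y|^4 .
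\]
At the point $(0,z_m)\in D$ the limit is $\frac{161}{320}$. At the points $(\pm\frac15e_1,z_m)$ it is $\frac{161}{320}-\frac1{1250}$. All other extreme points of $D$ have $|y|=|z|=1$, and there $m^{-2}K\to\frac12<\frac{161}{320}$.

It remains to show that $C(\P_2,D,x)/C(\P_2,Z,x)\to1$ uniformly in $x$. For this it suffices to prove that
\begin{equation}\label{wedge}
\int_{D\setminus Z}P^2=o(1)\int_ZP^2\qquad\text{uniformly in }P\in\P_2.
\end{equation}
We have $D\setminus Z\subset B^m_2\times[1,z_m]$. Let $\eps=m^{-1/4}$. Since $P$ is quadratic in $z$ for each $y$, the part with $z\le1+\eps$ contributes at most $c\eps\int_ZP^2$.

Every point of $D$ has the form $(y,z)=(1-\theta)(y',z')+\theta(y'',z_m)$ with $0\le\theta\le1$, $(y',z')\in Z$ and $|y''|\le\frac15$. If $z>1+\eps$, then $\theta\ge\eps/z_m$, and so $|y|\le1-\frac45\eps/z_m\le1-2m^{-3/4}$. This part of $D$ thus has volume at most $z_m\exp(-2m^{1/4})|Z|$. On it $P^2\le K|Z|^{-1}\int_ZP^2\le cm^2|Z|^{-1}\int_ZP^2$. This proves~\eqref{wedge}.
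\end{proof}

The argument does not determine the least dimension in which the conjecture fails, and it leaves the planar case open.

\end{document}
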